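\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\hcut}{\textsc{Hedge Cut}}
\newcommand{\hkcut}{\textsc{Hedge $k$-Cut}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\fail}{\textsc{fail}}

\title{A Short Proof That Hedge Cut Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \hkcut{}, the edges of an $n$-vertex graph come in $m$ groups called hedges, and we look for the fewest hedges whose removal leaves at least $k$ components. Fomin, Golovach, Korhonen, Lokshtanov, and Saurabh~[SODA~2025] solved this problem in randomized time $\binom{\OO(k\log n)+\ell}{\ell}\cdot n^{\OO(k)}\cdot m^{\OO(1)}$, where $\ell$ is the solution size. We give a short proof of their theorem and of their bound on the number of optimum solutions. Our algorithm repeats a single kind of round, driven by a random ordering of the hedges and a random set of $k-1$ vertices. It never looks at the size of a hedge, and its analysis is a union bound over two events. The binomial coefficient counts the ways to distribute $\ell$ deletions over $\OO(k\log n)$ rounds.
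\end{abstract}

\section{Introduction}

Consider a graph with $n$ vertices, possibly with parallel edges, whose edges are divided into $m$ groups called \emph{hedges}. A hedge models a set of links that fail together. The \hkcut{} problem asks whether removing at most $\ell$ hedges can leave at least $k$ connected components. The case $k=2$ is known as \hcut{}, and it contains the minimum cut problems of graphs and hypergraphs.

Ghaffari, Karger, and Panigrahi~\cite{GKP17} solved \hcut{} in randomized time $n^{\OO(\log\ell)}$, and Chandrasekaran, Xu, and Yu~\cite{CXY21} obtained $n^{\OO(k\log\ell)}$ for general $k$. Jaffke, Lima, Masa\v{r}\'{\i}k, Pilipczuk, and Souza~\cite{JLMPS23} showed that polynomial time is impossible under the Exponential Time Hypothesis, already for $k=2$. Fomin, Golovach, Korhonen, Lokshtanov, and Saurabh~\cite{FGKLS25} then proved that, for every fixed $k$, the problem is fixed-parameter tractable in $\ell$. We give a simpler proof of their main theorem.

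\begin{theorem}[\cite{FGKLS25}]\label{thm:algo}
\hkcut{} can be solved by a randomized algorithm with one-sided error in time $\binom{\OO(k\log n)+\ell}{\ell}\cdot n^{\OO(k)}\cdot m^{\OO(1)}$, where $\ell$ is the optimum solution size.
\end{theorem}

For every constant $c>1$, the binomial theorem gives $\binom{t+\ell}{\ell}\le c^{\ell}\bigl(\frac{c}{c-1}\bigr)^{t}$, so the running time is at most $c^\ell\cdot n^{\OO(k)}\cdot m^{\OO(1)}$. Since $\binom{t+\ell}{\ell}\le(\ell+1)^t$, it is also quasipolynomial for fixed $k$. Our proof yields the counting bound of the same paper as well.

\begin{theorem}[\cite{FGKLS25}]\label{thm:count}
If the optimum solutions of an instance of \hkcut{} have size $\ell$, then there are at most $\binom{\OO(k\log n)+\ell}{\ell}\cdot n^{\OO(k)}$ of them.
\end{theorem}

\paragraph*{Techniques.}
Like the earlier algorithms, ours descends from the random contraction method of Karger~\cite{Kar93} and Karger and Stein~\cite{KS96}. The difficulty with hedges is that one of them may span much of the graph. The proof in~\cite{FGKLS25} therefore separates large hedges from small ones. A large hedge is cut or contracted according to a biased coin. When all hedges are small, a random sample of them is contracted, and this step has its own analysis. A degree test and two brute-force routines cover the remaining cases.

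We replace all of these by one step. Let $C$ be the unknown optimum solution. Pick a random set $S$ of $k-1$ vertices, and use the set $\delta(S)$ of hedges incident with $S$ as a prediction of $C$. Go through the hedges in random order, deleting those in $\delta(S)$ and contracting the others. On reaching the first hedge of $\delta(S)\setminus C$, contract it and start a new round. Two facts make this work.
\begin{itemize}
\item The set $\delta(S)$ is itself a solution, so $|\delta(S)\setminus C|\ge|C\setminus\delta(S)|$. With probability at least $1/2$, the round therefore ends before any hedge of $C$ is contracted.
\item The round lasts until a contraction reaches $S$. Since $S$ is random, this is unlikely to happen before the contractions have reached $\Omega(n/k)$ vertices.
\end{itemize}
So $t=\OO(k\log n)$ successful rounds suffice. All that the algorithm needs to know about $C$ is the number of hedges to delete in each round. These $t$ numbers sum to at most $\ell$, which leaves $\binom{t+\ell}{\ell}$ possibilities.

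\paragraph*{Related work.}
The closest work is by Chandrasekaran, Chekuri, and Zhu~\cite{CCZ26a}, who build on the branching contractions of Fox, Panigrahi, and Zhang~\cite{FPZ23}. Their algorithm for hypergraphs contracts a random hyperedge $h$ and recurses. If that call fails, then with probability $|h|/n$ it also tries deleting $h$. They report that the method gives a fixed-parameter algorithm for \hcut{} that is simpler than the one of~\cite{FGKLS25}. The analysis, as outlined in~\cite[Section~1]{CCZ26a}, has two parts: a bound on the expected size of the recursion tree, and an inductive charging argument for the success probability. The inequality behind the charging is, for $k=2$, our inequality $|\delta(S)\setminus C|\ge|C\setminus\delta(S)|$ summed over all $S$. What we do differently is to keep one set $S$ for a whole round instead of averaging over $S$ at every hedge. This removes both the size-dependent probabilities and the charging, and it handles all $k$ at once. In a second paper~\cite{CCZ26b}, the same authors extend the algorithm of~\cite{FGKLS25} to a class of polymatroids.

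Several other ingredients are borrowed. Comparing the optimum with the cut around $k-1$ random vertices is standard for $k$-cuts~\cite{KS96,CXY21}. Obtaining the binomial coefficient from $\ell$ deletions interleaved with $\OO(k\log n)$ shrinking steps is the idea of~\cite{FGKLS25}. Comparing two sets through their first elements in a random order is familiar from min-wise hashing~\cite{Bro97}. The proof below relies on no result from these papers.

\section{Preliminaries}

All logarithms are natural, and $k\ge2$. A \emph{hedge graph} $G$ is a loopless multigraph on a vertex set $V(G)$ whose edges are partitioned into hedges. We allow empty hedges. A vertex is \emph{incident} with a hedge if it is an endpoint of one of its edges. For $S\subseteq V(G)$, we write $\delta(S)$ for the set of hedges incident with at least one vertex of $S$.

A \emph{hedge $k$-cut-set} is a set of hedges whose deletion leaves at least $k$ components. It is \emph{optimum} if it has minimum size.\footnote{In~\cite{FGKLS25}, a hedge $k$-cut-set is the set of hedges that cross a partition of $V(G)$ into $k$ non-empty parts. Each such set is a cut-set in our sense, and each cut-set in our sense contains such a set. Hence the optimum ones are the same.} To \emph{contract} a set of hedges, we contract all of their edges, remove these hedges, and discard all loops. The other hedges keep their identities, even if they become empty. We use three immediate observations.

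\begin{observation}\label{obs:star}
If $|V(G)|\ge k$ and $S$ is a set of $k-1$ vertices, then $\delta(S)$ is a hedge $k$-cut-set.
\end{observation}

Indeed, deleting $\delta(S)$ isolates every vertex of $S$, and there is at least one more vertex.

\begin{observation}\label{obs:shrink}
If $r$ vertices are incident with hedges of a set $A$, then contracting $A$ decreases the number of vertices by at least $r/2$.
\end{observation}

This holds because each of the $r$ vertices is merged with another one of them.

\begin{observation}\label{obs:minor}
Let $G'$ arise from $G$ by deleting a set $D$ of hedges and contracting a set $A$ disjoint from $D$. A set $F$ of hedges of $G'$ is a hedge $k$-cut-set of $G'$ if and only if $D\cup F$ is one of $G$. In particular, if $C$ is optimum in $G$, $D\subseteq C$, and $A\cap C=\emptyset$, then $C\setminus D$ is optimum in $G'$.
\end{observation}

The reason is that contracting edges does not change the number of components.

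\section{Algorithm}

Theorems~\ref{thm:algo} and~\ref{thm:count} both follow from the next statement.

\begin{theorem}\label{thm:aux}
There is a polynomial-time randomized algorithm that takes a hedge graph with $n$ vertices and $m$ hedges, and integers $2\le k\le n$ and $0\le\ell\le m$, and returns either \fail{} or a hedge $k$-cut-set of size at most $\ell$. It returns each optimum hedge $k$-cut-set of size at most $\ell$ with probability at least $1/N_\ell$, where
\[
N_\ell=4^{t}\binom{t+\ell}{\ell}\qquad\text{and}\qquad t=\lceil 8k\log n\rceil .
\]
\end{theorem}

Note that $4^t\le 4n^{12k}$. Theorem~\ref{thm:count} follows because a run returns at most one set, so there are at most $N_\ell$ optimum sets of size $\ell$.

For Theorem~\ref{thm:algo}, we may assume $n\ge k$, as otherwise there is no solution. Run the algorithm $N_\ell$ times. If a solution of size at most $\ell$ exists, then one is found with probability at least $1-(1-1/N_\ell)^{N_\ell}>1/2$. If none exists, then every run fails. When the optimum size is not known, we try $\ell=0,1,\dots,m$ in turn. No smaller value can succeed, so with probability greater than $1/2$ we stop at the optimum size, within the stated time.\footnote{With $(t+1)N_\ell$ runs for each $\ell$, the time bound also holds in expectation. From the optimum size on, each value of $\ell$ then fails with probability at most $\exp(-t-1)\le\frac{1}{2(t+1)}$, while $N_{\ell+1}\le(t+1)N_\ell$.}

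We present the algorithm in Section~\ref{sec:desc} and bound its success probability in Section~\ref{sec:analysis}.

\subsection{Description of the algorithm}\label{sec:desc}

Let $\JJ(t,\ell)$ be the set of sequences $(j_1,\dots,j_t)$ of non-negative integers with sum at most $\ell$. These sequences correspond to the ways of placing $t$ separators in $t+\ell$ positions. So $|\JJ(t,\ell)|=\binom{t+\ell}{\ell}$, and it is easy to sample one uniformly.

The algorithm of Theorem~\ref{thm:aux} draws a uniformly random $J\in\JJ(t,\ell)$ and returns $\Cut(G,J)$, defined in Algorithm~\ref{alg:cut}. Each level of the recursion is one round, and $j_i$ is the guessed number of deletions in round $i$.

\begin{algorithm}[ht]
\caption{$\Cut(G,(j_1,\dots,j_t))$}\label{alg:cut}
\begin{algorithmic}[1]
\If{$t=0$ or $|V(G)|<k$} \Return \fail
\EndIf
\State Choose a set $S$ of $k-1$ vertices and an ordering of all hedges, uniformly and independently.\label{line:choose}
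\If{$|\delta(S)|\le j_1$} \Return $\delta(S)$\label{line:star}
\EndIf
\State Let $D$ consist of the first $j_1$ hedges of $\delta(S)$, and let $h$ be the next hedge of $\delta(S)$.
\State Obtain $G'$ by deleting $D$ and contracting all other hedges up to and including $h$.\label{line:minor}
\State \Return $D\cup\Cut(G',(j_2,\dots,j_t))$, or \fail{} if this call fails
\end{algorithmic}
\end{algorithm}

There are at most $t$ rounds, and each takes polynomial time. By Observations~\ref{obs:star} and~\ref{obs:minor}, every returned set is a hedge $k$-cut-set of $G$. Its size is at most $j_1+\dots+j_t\le\ell$.

\subsection{Analysis of the algorithm}\label{sec:analysis}

Let $C$ be an optimum hedge $k$-cut-set of an $n$-vertex hedge graph $G$, so that $n\ge k$. For every set $S$ of $k-1$ vertices, Observation~\ref{obs:star} gives $|\delta(S)|\ge|C|$, that is,
\begin{equation}\label{eq:key}
|\delta(S)\setminus C|\ \ge\ |C\setminus\delta(S)|.
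\end{equation}
In particular, if $\delta(S)\ne C$, then $\delta(S)\setminus C$ is non-empty. In that case, given an ordering of the hedges, let $h$ be the first hedge of $\delta(S)\setminus C$, and let $P$ be the prefix of the ordering that ends with $h$. We call the choice of $S$ and the ordering \emph{good} if either $\delta(S)=C$ or both of the following hold:
\begin{enumerate}
\item[(a)] $P\cap C\subseteq\delta(S)$, and
\item[(b)] more than $n/(4k)$ vertices are incident with hedges of $P\setminus C$.
\end{enumerate}

\begin{lemma}\label{lem:round}
The choice made in Line~\ref{line:choose} is good with probability at least $1/4$.
\end{lemma}

\begin{proof}
First fix a set $S$ with $\delta(S)\ne C$. By~\eqref{eq:key}, at least half of the hedges in the symmetric difference of $\delta(S)$ and $C$ belong to $\delta(S)$. So with probability at least $1/2$ the first of them in the ordering does, and then (a) holds.

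Now fix the ordering instead. Sort the vertices by the first hedge outside $C$ that they are incident with, putting vertices with no such hedge last and breaking ties by a fixed rule. Let $X$ consist of the first $\lfloor n/(4k)\rfloor$ vertices. As $X$ does not depend on $S$, the set $S$ meets $X$ with probability at most $(k-1)|X|/n\le1/4$. Suppose that $S$ avoids $X$ and $\delta(S)\ne C$, and take a vertex $s\in S$ incident with $h$. All vertices of $X$ are sorted before $s$, so each vertex of $X\cup\{s\}$ is incident with a hedge of $P\setminus C$. This gives (b).

By the union bound, the choice is not good with probability at most $1/2+1/4$.
\end{proof}

It remains to chain the rounds together.

\begin{lemma}\label{lem:chain}
Let $G$ have $n\le\exp(t/(8k))$ vertices, where $t\ge0$ is an integer, and let $C$ be an optimum hedge $k$-cut-set of $G$ with $|C|\le\ell$. Then
\[
\sum_{J\in\JJ(t,\ell)}\Pr[\Cut(G,J)=C]\ \ge\ 4^{-t}.
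\]
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ is vacuous, because $n\ge k\ge2$. Let $t\ge1$. The first choice in Line~\ref{line:choose} has the same distribution for all $J$. By Lemma~\ref{lem:round}, it therefore suffices to show that the sum is at least $4^{-(t-1)}$ when conditioned on any one good choice.

If $\delta(S)=C$, then the sequence $(|C|,0,\dots,0)$ returns $C$ in Line~\ref{line:star}, and the sum is at least $1$.

Otherwise, by (a) and the definition of $h$, the hedges of $\delta(S)$ that precede $h$ are exactly those of $P\cap C$. Consider the sequences $J$ with $j_1=|P\cap C|$. For each of them, Line~\ref{line:minor} deletes $D=P\cap C$ and contracts $P\setminus C$. By Observation~\ref{obs:minor}, the set $C\setminus D$ is optimum in the resulting hedge graph $G'$, and its size is at most $\ell-j_1$. By (b) and Observation~\ref{obs:shrink},
\[
|V(G')|\ \le\ n\Bigl(1-\frac1{8k}\Bigr)\ \le\ \exp\Bigl(\frac{t-1}{8k}\Bigr).
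\]
The tail $(j_2,\dots,j_t)$ ranges over all of $\JJ(t-1,\ell-j_1)$, so by induction these sequences contribute at least $4^{-(t-1)}$.
\end{proof}

Lemma~\ref{lem:chain} applies with $t=\lceil8k\log n\rceil$. Dividing its bound by $|\JJ(t,\ell)|=\binom{t+\ell}{\ell}$ shows that a uniformly random $J$ yields $C$ with probability at least $1/N_\ell$. This proves Theorem~\ref{thm:aux}.

\section{Conclusion}

We have reproved the algorithmic and counting theorems of~\cite{FGKLS25} for all $k$. Their W[1]-hardness result for the parameter $k+\ell$ is independent of these theorems, and we have not revisited it.

The proof also accommodates positive weights on the hedges. Build the ordering by repeatedly drawing one of the remaining hedges with probability proportional to its weight. For a cut-set $C$ of minimum weight, \eqref{eq:key} holds with weights in place of cardinalities. The first hedge of the symmetric difference then still lies in $\delta(S)$ with probability at least $1/2$, and the rest of the analysis is unchanged. Hence every minimum-weight cut-set with at most $\ell$ hedges is returned with probability at least $1/N_\ell$. Taking $\ell=m$, we see that $(m+1)^{\OO(k\log n)}$ runs suffice, whatever the weights. For $k=2$, a strongly quasipolynomial algorithm was already reported in~\cite{CCZ26a}.

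Fomin et al.\ ask whether Theorem~\ref{thm:algo} can be derandomized, and our proof does not settle this. The sequence $J$ can be enumerated within the time bound, so only the choices in Line~\ref{line:choose} stand in the way.

\begin{thebibliography}{FGKLS25}

\bibitem[Bro97]{Bro97}
Andrei Z. Broder.
\newblock On the resemblance and containment of documents.
\newblock In \emph{Compression and Complexity of Sequences}, pages 21--29. IEEE, 1997.

\bibitem[CCZ26a]{CCZ26a}
Karthekeyan Chandrasekaran, Chandra Chekuri, and Weihao Zhu.
\newblock Multiobjective hypergraph min-cut in quasi-polynomial time.
\newblock arXiv:2609.04389, 2026.

\bibitem[CCZ26b]{CCZ26b}
Karthekeyan Chandrasekaran, Chandra Chekuri, and Weihao Zhu.
\newblock A polymatroidal perspective on random contraction.
\newblock arXiv:2609.04521, 2026.

\bibitem[CXY21]{CXY21}
Karthekeyan Chandrasekaran, Chao Xu, and Xilin Yu.
\newblock Hypergraph $k$-cut in randomized polynomial time.
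\newblock \emph{Math. Program.}, 186(1):85--113, 2021.

\bibitem[FGKLS25]{FGKLS25}
Fedor V. Fomin, Petr A. Golovach, Tuukka Korhonen, Daniel Lokshtanov, and Saket Saurabh.
\newblock Fixed-parameter tractability of hedge cut.
\newblock In \emph{Proceedings of SODA}, 2025. arXiv:2410.17641.

\bibitem[FPZ23]{FPZ23}
Kyle Fox, Debmalya Panigrahi, and Fred Zhang.
\newblock Minimum cut and minimum $k$-cut in hypergraphs via branching contractions.
\newblock \emph{ACM Trans. Algorithms}, 19(2):13:1--13:22, 2023.

\bibitem[GKP17]{GKP17}
Mohsen Ghaffari, David R. Karger, and Debmalya Panigrahi.
\newblock Random contractions and sampling for hypergraph and hedge connectivity.
\newblock In \emph{Proceedings of SODA}, pages 1101--1114, 2017.

\bibitem[JLMPS23]{JLMPS23}
Lars Jaffke, Paloma T. Lima, Tom\'a\v{s} Masa\v{r}\'{\i}k, Marcin Pilipczuk, and U\'everton S. Souza.
\newblock A tight quasi-polynomial bound for global label min-cut.
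\newblock In \emph{Proceedings of SODA}, pages 290--303, 2023.

\bibitem[Kar93]{Kar93}
David R. Karger.
\newblock Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm.
\newblock In \emph{Proceedings of SODA}, pages 21--30, 1993.

\bibitem[KS96]{KS96}
David R. Karger and Clifford Stein.
\newblock A new approach to the minimum cut problem.
\newblock \emph{J. ACM}, 43(4):601--640, 1996.

\end{thebibliography}

\end{document}
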